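# Finite holomorphic maps between products: a Remmert–Stein theorem without boundary hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite surjective holomorphic maps $X_1\times\dots\times X_m\to Y_1\times\dots\times Y_n$. The source factors are arbitrary. Each target factor may be any hyperbolic Riemann surface, any bounded domain, any manifold covered by a bounded domain, or any compact hyperbolic manifold with ample canonical bundle. Every such map factors through a common refinement of the two products. Consequently, the Remmert–Stein theorem holds for all hyperbolic Riemann surfaces and for all bounded domains with $C^2$ boundary. Moreover, some iterate of every proper holomorphic self-map of a product of bounded domains is a product map.

## 1. Introduction

A holomorphic map is *finite* if it is proper and has finite fibres. A finite map between connected manifolds of equal dimension is surjective. In particular, every proper holomorphic map between domains in $\mathbb C^N$ is a finite surjection.

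### Known results

A finite surjection between products is known to be a product map, up to a permutation, in the following cases.

* The factors are bounded planar domains (Remmert–Stein [RS]).
* The factors are hyperbolic domains in compact Riemann surfaces (Janardhanan [Ja]). Related results for surfaces of finite type and for symmetric products appear in [DJ] and [BBDJ].
* The factors are bounded pseudoconvex domains with $C^\infty$ boundary, and the source factors satisfy Condition R (Chakrabarti–Verma [CV]). These authors ask whether Condition R is necessary [CV, §1.3].
* The factors are irreducible bounded symmetric domains (Seo [Se]).

For biholomorphisms there is a theory without boundary hypotheses, due to Cartan [Ca], Peters [Pe] and Urata [Ur]. The lack of an analogue for proper maps is pointed out in [Ja]. We provide one.

### New results

We use two classes of connected complex manifolds $Y$.

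* **Type B.** The differentials of the bounded holomorphic functions on the universal cover $\widetilde Y$ span the cotangent space at some point.
* **Type C.** $Y$ is compact and Kobayashi hyperbolic, and its canonical bundle is ample.

Both classes are closed under products. Type B includes all bounded domains, all manifolds covered by bounded domains, and all submanifolds of these. In particular it includes every hyperbolic Riemann surface.

According to the recent preprints [OA] (Kähler case) and [QT, Theorem A], every compact hyperbolic manifold is of type C. Our proofs do not use these preprints.

**Theorem 1.** Let $X_1,\dots,X_m$ be connected normal complex spaces, and let each of $Y_1,\dots,Y_n$ be of type B or of type C. Let
$$F=(F_1,\dots,F_n):X_1\times\dots\times X_m\to Y_1\times\dots\times Y_n$$
be a finite surjection. Then there are connected normal spaces $Z_{ij}$, possibly points, and finite surjections
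$$\varphi_i=(\varphi_{i1},\dots,\varphi_{in}):X_i\to\prod_j Z_{ij},\qquad \psi_j:\prod_i Z_{ij}\to Y_j$$
such that
$$F_j(x_1,\dots,x_m)=\psi_j\big(\varphi_{1j}(x_1),\dots,\varphi_{mj}(x_m)\big)\qquad(1\le j\le n).\tag{1}$$

Conversely, (1) always defines a finite surjection, so this is a complete classification.

**Corollary 2.** If the $Y_j$ are arbitrary hyperbolic Riemann surfaces, then each $F_j$ depends on exactly one $x_i$. If the $X_i$ are also Riemann surfaces, then $m=n$ and $F_j=F_j(x_{\pi(j)})$ for a permutation $\pi$.

This contains the main theorem of [Ja]. It allows infinite genus, and it allows source factors of any dimension.

**Corollary 3.** Suppose that each $X_i$ and each $Y_j$ is either a hyperbolic Riemann surface or a bounded domain whose boundary is $C^2$ and strongly pseudoconvex near at least one point. Then $m=n$, and $F$ is a product map up to a permutation.

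Every bounded domain with $C^2$ boundary has such a point. Thus the splitting assertions of [CV, Theorem 1.1(ii),(iii)] hold without Condition R, pseudoconvexity or $C^\infty$ smoothness. We make no claim about the boundary regularity also proved there.

**Corollary 4.** Let $Y=Y_1\times\dots\times Y_n$ have dimension $N$, with each factor of type B or C. For every finite self-map $F$ of $Y$, the iterate $F^{N!}$ has the form $f_1\times\dots\times f_n$ with $f_j:Y_j\to Y_j$.

This applies to all proper holomorphic self-maps of products of arbitrary bounded domains.

The refinement in Theorem 1 is needed. Put $a_1=z^2+w^2$, $a_2=zw$ and $\Omega=\{|a_1|<1,\ |a_2|<1\}$. Let $s(\lambda,\mu)=(\lambda+\mu,\lambda\mu)$ and $\mathbb G=s(\mathbb D^2)$, where $\mathbb D$ is the unit disc. Then $F_j(x,x')=s(a_j(x),a_j(x'))$ defines a proper map $\Omega^2\to\mathbb G^2$, each component of which depends on both variables.

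The hypothesis cannot be moved from the target to the source. If $f$ maps a curve of genus two onto an elliptic curve, then $(x,x')\mapsto(f(x)+f(x'),f(x)-f(x'))$ is finite and does not split. We do not know whether Theorem 1 holds for all noncompact Kobayashi hyperbolic factors of dimension at least two.

The main new step is Proposition 7. Like Remmert and Stein, we study limits of slices of $F$. In place of a boundary point of the domain, we use a peak point of the closure of the set of 1-jets of the slices. In place of Radó's theorem, we use the fact that discs lift through $F$ after reparametrization by an inner function.

## 2. Reduction to two infinitesimal conditions

Complex spaces are reduced and second countable. Normal spaces are understood to be connected, hence irreducible. We use the following standard facts [GR].

* The image of an irreducible space under a finite map is a closed irreducible analytic set of the same dimension.
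* A finite surjection between irreducible spaces lifts to the normalizations. It has a degree, which is multiplicative under composition.
* If its target is normal, such a map is open, and it is biholomorphic when its degree is one.
* Products of normal spaces are normal.

For $Y$ of type B, the points of $\widetilde Y$ where the differentials of bounded holomorphic functions fail to span form a proper analytic subset invariant under the deck group. Its image is a proper closed analytic subset $E(Y)\subset Y$.

Let $F:U\times V\to Y_1\times\dots\times Y_n$ be a finite surjection, with $U,V$ normal and the $Y_j$ manifolds. Write $\partial_U,\partial_V$ for the partial differentials and $P_U,P_V$ for the projections of $T_uU\oplus T_vV$. Let $X^\circ$ be the dense open set of points $x=(u,v)\in U_{\rm reg}\times V_{\rm reg}$ at which:

* $dF$ is invertible;
* all $\partial_UF_j$ and $\partial_VF_j$ have their generic ranks;
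* $F_j(x)\notin E(Y_j)$ for each $Y_j$ of type B.

We consider two conditions on a component $F_j$, each required throughout $X^\circ$.

**(S1)** $\ker dF_j=\ker\partial_UF_j\oplus\ker\partial_VF_j$.

**(S2)** The subspace $\ker\partial_VF_j(u,v)\subset T_vV$ is locally independent of $u$.

By linear algebra, (S1) is equivalent to each of the following: $\ker dF_j$ is $P_U$-invariant; the images of $\partial_UF_j$ and $\partial_VF_j$ meet only in $0$; their ranks add up to $\dim Y_j$.

Suppose that (S1) holds for all $j$, and fix $(u,v)\in X^\circ$. The tangent space is the direct sum of the $P_V$-invariant spaces $T_j=\bigcap_{k\ne j}\ker dF_k$. Hence $T_vV=\bigoplus_j(T_j\cap T_vV)$, and the ranks of the $\partial_VF_j$ add up to $\dim V$. By the constant rank theorem, $v$ is the centre of a coordinate polydisc $W=W_1\times\dots\times W_n$ on which
$$F_j(u,w)\text{ depends only on }w_j,\text{ and is an immersion in }w_j.\tag{2}$$
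Here $u$ is fixed.

**Proposition 5.** Let $F:\prod X_i\to\prod Y_j$ be a finite surjection, with $X_i$ normal and $Y_j$ manifolds. Suppose that for each $i$, with $V=X_i$ and $U=\prod_{k\ne i}X_k$, all the $F_j$ satisfy (S1) and (S2). Then $F$ has a factorization (1).

*Proof.* Fix $i$ and $(u_0,v)\in X^\circ$, and take a small $W$ as in (2). By (S2),
$$F_j(u,\cdot)|_W\text{ depends only on }w_j\tag{3}$$
for $u$ near $u_0$. By the identity theorem, (3) holds for all $u\in U$.

For a finite set $I\subset U$ containing $u_0$, put
$$f_{I,j}=(F_j(u,\cdot))_{u\in I}:V\to Y_j^I,\qquad f_I=(f_{I,1},\dots,f_{I,n}).$$
The map $f_I$ is finite, so $A_I=f_I(V)$ is a closed irreducible analytic set. By (3), the map $(v_1,\dots,v_n)\mapsto(f_{I,j}(v_j))_j$ sends $W^n$ into $A_I$. It therefore sends $V^n$ into $A_I$, and so
$$A_I=\prod_j f_{I,j}(V).$$
The factors are slices of $A_I$, hence closed and analytic. They are irreducible because $A_I$ is.

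Choose $I$ to minimize the degree of $V\to A_I$. Let $Z_{ij}$ be the normalization of $f_{I,j}(V)$, and lift $f_I$ to a finite surjection $\varphi_i:V\to\prod_jZ_{ij}$.

For any $u\in U$, the projection $A_{I\cup\{u\}}\to A_I$ is a finite surjection, and it has degree one by minimality. It thus induces an isomorphism of normalizations. Hence $F_j(u,\cdot)=\Theta_{u,j}\circ\varphi_i$ for some holomorphic map $\Theta_{u,j}$.

On $W$, the map $\varphi_{ij}$ depends only on $w_j$, because this holds for $f_{I,j}$ and normalization has finite fibres. The identity
$$\Theta_{u,j}\big(\varphi_{i1}(v_1),\dots,\varphi_{in}(v_n)\big)=F_j(u,v_j)$$
therefore holds on $W^n$, hence on $V^n$. So $F_j$ depends on $x_i$ only through $\varphi_{ij}(x_i)$.

Doing this for every $i$ gives maps of sets $\psi_j$ satisfying (1). The graph of $\prod\psi_j$ is the image of the finite map $(\prod\varphi_i,F)$. It is an irreducible analytic set that projects finitely and bijectively onto the normal space $\prod_{i,j}Z_{ij}$. Thus $\prod\psi_j$ is holomorphic. It is a finite surjection because $F$ is, and hence so is each $\psi_j$. ∎

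## 3. Targets of type B

A holomorphic map $\iota:\mathbb D\to\mathbb D$ is *inner* if $|\iota(re^{i\theta})|\to1$ as $r\to1$ for almost every $\theta$. The next lemma adapts the classical argument on radial limits of covering maps.

**Lemma 6.** Let $F:X\to Y$ be a finite surjection of normal spaces, let $c:\mathbb D\to Y$ be holomorphic, and let $F(x)=c(0)$. There are an inner function $\iota$ with $\iota(0)=0$ and a holomorphic map $c':\mathbb D\to X$ with $c'(0)=x$ and $F\circ c'=c\circ\iota$.

*Proof.* The analytic set $\{(\zeta,x'):c(\zeta)=F(x')\}$ projects to $\mathbb D$ by a finite open map. It therefore has a one-dimensional irreducible component through $(0,x)$. Let $\Sigma$ be the normalization of this component, with finite projection $\pi:\Sigma\to\mathbb D$.

Take a universal covering $q:\mathbb D\to\Sigma$ with $q(0)$ lying over $(0,x)$. Put $\iota=\pi\circ q$, and let $c'$ be the induced map to $X$.

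Suppose that $\iota$ has a radial limit $\zeta_0\in\mathbb D$ at $e^{i\theta}$. Since $\pi$ is proper, the cluster set of $q(re^{i\theta})$ is a nonempty connected subset of the finite set $\pi^{-1}(\zeta_0)$, and the path converges in $\Sigma$. Its lift $re^{i\theta}$ then converges in $\mathbb D$, which is absurd. By Fatou's theorem, $\iota$ is inner. ∎

The next result says that every deformation of a slice of $F$ is tangent to the other factor.

**Proposition 7.** Let $F:T\times V\to Y$ be a finite surjection, with $T,V$ normal and $Y$ of type B. Let $b\in V_{\rm reg}$, and let $\Psi:T\times\mathbb D\to Y$ be holomorphic with $\Psi(t,0)=F(t,b)$ for all $t$. If $F(t_0,b)\notin E(Y)$ and $\partial_VF(t_0,b)$ is injective, then
$$\partial_\zeta\Psi(t_0,0)\in\operatorname{im}\partial_VF(t_0,b).$$

*Proof.* Suppose not. Put $k=\dim V$ and $N=\dim Y$.

*Step 1: bounded jets.* Choose lifts $\tilde t_0,\tilde b$ to the universal covers, and lift the maps to
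$$\widetilde F:\widetilde T\times\widetilde V\to\widetilde Y,\qquad \widetilde\Psi:\widetilde T\times\mathbb D\to\widetilde Y,\qquad \widetilde\Psi(t,0)=\widetilde F(t,\tilde b).$$
Choose a bounded holomorphic map $g:\widetilde Y\to\mathbb C^N$ with invertible differential at $\widetilde F(\tilde t_0,\tilde b)$. Identify a neighbourhood of $\tilde b$ with the unit ball $\mathbb B\subset\mathbb C^k$, so that $\tilde b=0$. For $t\in\widetilde T$, set
$$f_t(w)=g(\widetilde F(t,w)),\qquad h_t(\zeta)=g(\widetilde\Psi(t,\zeta)),$$
$$J(t)=(y_t,A_t,s_t)=\big(f_t(0),\,df_t(0),\,h_t'(0)\big).$$
By the Cauchy estimates, $J$ is a bounded holomorphic map into a Euclidean space. Also, there is a constant $C$ independent of $t$ such that
$$|f_t(w)-y_t-A_tw|\le C|w|^2,\qquad |h_t(\zeta)-y_t-s_t\zeta|\le C|\zeta|^2\tag{4}$$
for $|w|,|\zeta|\le\frac12$. By our supposition, some $(k+1)\times(k+1)$ minor $p$ of the matrix $(A\,|\,s)$ is nonzero at $J(\tilde t_0)$.

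*Step 2: a peak point.* Let $L$ be the compact closure of $J(\widetilde T)$. Put $e(\eta)=p(\eta)\,(1,\eta)$, and choose $\xi=(y_*,A_*,s_*)\in L$ maximizing $|e|$. Then $p(\xi)\ne0$. The pluriharmonic function
$$\lambda(\eta)=\operatorname{Re}\langle e(\eta),e(\xi)\rangle/|e(\xi)|^2$$
equals $1$ at $\xi$. It is less than $1$ elsewhere on $L$, because equality forces $e(\eta)=e(\xi)$ and hence $\eta=\xi$.

*Step 3: a separation estimate.* Since $p(\xi)\ne0$, there is $\kappa>0$ with
$$|A_*w-s_*\zeta|\ge\kappa\max(|w|,|\zeta|).$$
Choose $0<\rho\le\frac12$ with $2C\rho\le\kappa/2$, and put $\varepsilon=\kappa\rho/8$. Choose $\delta>0$ so that $L\cap\{\lambda\ge1-\delta\}$ lies within distance $\varepsilon$ of $\xi$. Put $\chi=\lambda\circ J-1+\delta$.

If $\chi(t)\ge0$, $\chi(t')\ge0$ and $\max(|w|,|\zeta|)=\rho$, then (4) gives
$$|f_t(w)-h_{t'}(\zeta)|\ge\kappa\rho-2\varepsilon-2\varepsilon\rho-2C\rho^2>0.\tag{5}$$

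*Step 4: the contradiction.* Since $\xi\in L$, there is $t_1\in\widetilde T$ with $\chi(t_1)>0$. Apply Lemma 6 to the projection of the disc $\widetilde\Psi(t_1,\cdot)$, and lift the result to the universal covers. We obtain an inner function $\iota$ with $\iota(0)=0$ and a holomorphic disc $(t(z),w(z))$ in $\widetilde T\times\widetilde V$, centred at $(t_1,\tilde b)$, such that
$$\widetilde F(t(z),w(z))=\widetilde\Psi(t_1,\iota(z)).$$

Let $O=\{z\in\mathbb D:w(z)\in\rho\mathbb B,\ |\iota(z)|<\rho\}$. This is an open set containing $0$. At a point $z\in\partial O\cap\mathbb D$ we have $\max(|w(z)|,|\iota(z)|)=\rho$ and $f_{t(z)}(w(z))=h_{t_1}(\iota(z))$. By (5), $\chi(t(z))<0$ there. Consequently
$$\sigma(z)=\begin{cases}\max\{\chi(t(z)),0\},&z\in O,\\0,&z\in\mathbb D\setminus O\end{cases}$$
is a bounded continuous subharmonic function on $\mathbb D$.

It vanishes wherever $|\iota|\ge\rho$. Since $\iota$ is inner, $\sigma(re^{i\theta})\to0$ for almost every $\theta$. The sub-mean-value inequality and dominated convergence give $\sigma(0)\le0$. But $\sigma(0)=\chi(t_1)>0$. ∎

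**Proposition 8.** In the setting of Section 2, if all the $Y_j$ are of type B, then all the $F_j$ satisfy (S1) and (S2).

*Proof.* Fix $j$ and write $F=(G,H)$, where $G=F_j$ and $H$ collects the other components. Fix $x=(u,v)\in X^\circ$, and note that $F(x)\notin E(\prod Y_k)$.

*(S1).* Let $\gamma$ be a holomorphic disc in $V$ centred at $v$. Apply Proposition 7, with $T=U$, to
$$\Psi(u',\zeta)=\big(G(u',\gamma(\zeta)),H(u',v)\big).$$
It shows that $dF(T_vV)$ is invariant under the projection onto $TY_j$. By symmetry, so is $dF(T_uU)$. The pull-back of this projection by $dF$ therefore commutes with $P_U$. Its kernel, which is $\ker dG$, is thus $P_U$-invariant.

*(S2).* We now know (S1) for all components. By (2), there are coordinates $(w',w'')\in W'\times W''$ centred at $v$ in which $G(u,\cdot)$ depends only on $w'$ and $H(u,\cdot)$ only on $w''$. Moreover $\ker\partial_VG(x)=T_0W''$.

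Fix $c\in W''$ and consider the analytic set
$$\big\{(v_1,v_2)\in V\times V:\ F(u,v_2)=\big(G(u,v_1),H(u,(0,c))\big)\big\}.$$
Its first projection is finite, since $F(u,\cdot)$ is finite. It contains the connected manifold of points $((w',w''),(w',c))$, which has dimension $\dim V$. Let $T$ be the normalization of the irreducible component containing this manifold, with projections $\tau_1,\tau_2:T\to V$. Then $\tau_1$ is a finite surjection.

Apply Proposition 7 to the finite surjection $(t,u')\mapsto F(u',\tau_1t)$ on $T\times U$, the base point $u$, and the deformation
$$\Psi(t,\zeta)=\big(G(\gamma(\zeta),\tau_2t),\,H(u,\tau_1t)\big),$$
where $\gamma$ is now any disc in $U$ centred at $u$. The definition of $T$ gives $\Psi(t,0)=F(u,\tau_1t)$, as required. Taking $t_0$ over $((0,0),(0,c))$, we get
$$\partial_UG(u,(0,c))\,\eta\in\operatorname{im}\partial_UG(x)\qquad(\eta\in T_uU,\ c\in W'').$$
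Differentiating in $c$ at $0$, in local coordinates, gives
$$\partial_\eta\partial_\xi G(x)\in\operatorname{im}\partial_UG(x)\qquad(\xi\in\ker\partial_VG(x)).\tag{6}$$

Let $\Xi(u')$ be a local holomorphic section of the bundle $u'\mapsto\ker\partial_VG(u',v)$, and put $\xi=\Xi(u)$. Differentiating $\partial_VG(u',v)\,\Xi(u')=0$ gives
$$\partial_\eta\partial_\xi G(x)+\partial_VG(x)\,\partial_\eta\Xi=0.$$
By (6) and (S1), both terms vanish. Thus $\partial_\eta\Xi\in\ker\partial_VG(x)$. This says that the map $u'\mapsto\ker\partial_VG(u',v)$ into the Grassmannian has zero differential at $u$. Since $x\in X^\circ$ was arbitrary, (S2) follows. ∎

## 4. Compact factors and the proof of Theorem 1

**Lemma 9.** Let $K$ be a compact connected manifold with ample canonical bundle. Let $A,B$ be irreducible projective varieties and $\Phi:A\times B\to K$ a holomorphic surjection. Then, for all $a\in A$ and $b\in B$,
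$$\dim\Phi(A\times\{b\})+\dim\Phi(\{a\}\times B)\le\dim K.$$

For related bounds under negativity assumptions on the tangent bundle, see [NS].

*Proof.* After resolving singularities, we may assume that $A$ and $B$ are smooth. Put $d=\dim A+\dim B-\dim K$. The case $d=0$ is trivial, so let $d\ge1$.

Let $\omega$ be a Kähler form on $A\times B$, and let $P$ be the projection onto $TA$. By Yau's theorem [Ya], $K$ has a Kähler metric with negative Ricci curvature, which we use to measure covectors.

Let $K^\circ$ be the Zariski open set of regular values of $\Phi$. For $y\in K^\circ$ and $\alpha\in T_y^*K$, put
$$\theta_\alpha=\alpha\circ d\Phi\circ P,\qquad q(\alpha)=\int_{\Phi^{-1}(y)}i\,\theta_\alpha\wedge\overline{\theta_\alpha}\wedge\omega^{d-1}.$$
These fibres have constant volume, so $0\le q(\alpha)\le C|\alpha|^2$.

The same formula defines a holomorphic 1-form $\theta$ on the total space of $\Phi^*T^*K$. The natural map $\pi:\Phi^*T^*K\to T^*K$ is a proper submersion over $T^*K^\circ$, and there $q=\pi_*(i\theta\wedge\bar\theta\wedge\omega^{d-1})$. Therefore
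$$i\partial\bar\partial q=\pi_*\big(d\theta\wedge\overline{d\theta}\wedge\omega^{d-1}\big)\ge0.$$
Being plurisubharmonic and locally bounded, $q$ extends to a plurisubharmonic function on $T^*K$. The extension still satisfies $q(\mu\alpha)=|\mu|^2q(\alpha)$.

Let $q_0$ be the maximum of $q$ on the unit sphere bundle, attained at a covector $\alpha$. Choose Kähler normal coordinates with $\alpha=dz_1|_0$. The Laplacian of $|dz_1|^2$ at $0$ is a positive multiple of $\operatorname{Ric}_{1\bar1}<0$. So the mean $\mu_0$ of $|dz_1|^2$ over a small coordinate sphere is less than $1$. The sub-mean-value inequality for $q(dz_1)\le q_0|dz_1|^2$ gives $q_0\le q_0\mu_0$. Hence $q\equiv0$.

It follows that $d\Phi\circ P$ vanishes on $\ker d\Phi$ over $K^\circ$. The images of $\partial_A\Phi$ and $\partial_B\Phi$ therefore meet only in $0$ there, so their generic ranks add up to $\dim K$. These ranks bound the dimensions of the images of all slices. ∎

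We return to the setting of Section 2.

**Proposition 10.** If $Y_j$ is of type C, then $F_j$ satisfies (S1) and (S2), whatever the other factors are.

*Proof.* Write $K=Y_j$ and $F=(G,H)$ with $G=F_j$. Fix $x=(u,v)\in X^\circ$. The fibre of $H$ through $x$ is compact and is smooth at $x$. Let $A$ be its irreducible component through $x$. Then $G:A\to K$ is a finite surjection, so $A$ is projective.

By Douady's theorem [Do], $\operatorname{Hol}(A,K)$ with the compact-open topology is a complex space. Evaluation is holomorphic, and holomorphic families of maps induce holomorphic maps into this space. It is compact by the Arzelà–Ascoli theorem, since $K$ is compact and hyperbolic. Define
$$\beta:V\to\operatorname{Hol}(A,K),\qquad\beta(v')(a)=G(\operatorname{pr}_Ua,v'),$$
and let $S$ be an irreducible component containing $\beta(V)$.

The evaluation $\operatorname{ev}_x:S\to K$ is finite (compare [Ko, Chapter 5]). Indeed, on a connected component of a fibre, the Taylor coefficients at $x$ are holomorphic functions on a compact connected space. They are constant, so the component is a single map. Thus $S$ is projective.

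The evaluation $A\times S\to K$ is surjective, because $\beta(\operatorname{pr}_Va)(a)=G(a)$.

Let $r_U,r_V$ be the ranks of $\partial_UG,\partial_VG$ at $x$, and put
$$e_U=\dim dG(P_UT_xA)\le r_U,\qquad e_V=\dim dG(P_VT_xA)\le r_V.$$
We have $\dim K\le e_U+e_V$, since $dG$ maps $T_xA$ onto $T_{G(x)}K$. We have $r_V\le\dim S$, since $G(u,\cdot)=\operatorname{ev}_x\circ\beta$. Lemma 9, applied at $(x,\beta(v))$, gives $e_U+\dim S\le\dim K$. Altogether,
$$\dim K\le e_U+e_V\le e_U+r_V\le e_U+\dim S\le\dim K.$$
Hence $e_V=r_V=\dim S$. By symmetry $e_U=r_U$. So $r_U+r_V=\dim K$, which is (S1).

For (S2), put $L(u')=\ker\partial_VG(u',v)$. For $a\in A$ near $x$, the map $(G(u,\cdot),G(\operatorname{pr}_Ua,\cdot))$ factors through $S$, so it has rank at most $r_V$. Each of its two components has rank $r_V$ at $v$. Hence $L(\operatorname{pr}_Ua)=L(u)$, and $dL_u$ vanishes on $P_UT_xA$.

By (S1) and the constant rank theorem, the fibre of $G$ is a product $U'\times V'$ near $x$. Then $L=T_vV'$ on $U'$, so $dL_u$ also vanishes on $T_uU'=P_U\ker dG$. Since $T_xA\oplus\ker dG$ is the whole tangent space, $dL_u=0$. ∎

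**Proposition 11.** Let $F=(G,H):U\times V\to K\times M$ be a finite surjection, with $K$ of type C and $M$ of type B. Then $H$ satisfies (S1) and (S2).

*Proof.* We first recall that if $\widehat A\to A$ is a connected Galois covering of a compact manifold with abelian deck group, then every bounded holomorphic function $f$ on $\widehat A$ is constant (see [LS], [Li]).

To see this, fix a deck transformation $\gamma$ and put $c=\sup|f\circ\gamma-f|$. By compactness of $A$, commutativity and Montel's theorem, there is a limit $f_\infty$ of deck translates of $f$ for which $|f_\infty\circ\gamma-f_\infty|$ attains the maximum value $c$. So $f_\infty\circ\gamma-f_\infty$ is constant. Iterating $\gamma$ and using boundedness gives $c=0$. Thus $f$ descends to $A$ and is constant.

*(S1).* Fix $x=(u,v)\in X^\circ$. Take the irreducible component through $x$ of the compact fibre of $H$. Let $A$ be a resolution of it that is an isomorphism near $x$. The map
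$$\Phi:A\times A\to M,\qquad\Phi(a,a')=H(\operatorname{pr}_Ua,\operatorname{pr}_Va')$$
is constant on the diagonal.

The two factors give homomorphisms $\rho_1,\rho_2:\pi_1(A)\to\pi_1(M)$ with commuting images, and $\rho_1(\gamma)\rho_2(\gamma)=1$ for all $\gamma$. Thus $\rho_1$ has abelian image. So $\Phi(\cdot,x)$ lifts to a map $\widehat A\to\widetilde M$ from an abelian covering of $A$.

Every bounded holomorphic function on $\widetilde M$ is constant along this lift. Since $H(x)\notin E(M)$, the map $\Phi(\cdot,x)$ is constant near $x$. Therefore $dH\circ P_U$ vanishes on $T_xA=\ker dH$, which is (S1).

*(S2).* Let $B$ be the connected component through $v$ of the compact fibre of $H(u,\cdot)$. For $u'$ near $u$, the set $H(u',B)$ lies in a coordinate ball, so it is a point. Hence
$$\ker\partial_VH(u,v)=T_vB\subset\ker\partial_VH(u',v).$$
The dimensions agree, so equality holds. ∎

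**Proof of Theorem 1.** If all the $Y_j$ are of type B, use Propositions 8 and 5. If all are of type C, use Propositions 10 and 5.

In general, group the factors as $K\times M$, where $K$ is a product of factors of type C and $M$ is a product of factors of type B. Propositions 10, 11 and 5 factor $F$ through finite surjections
$$X_i\to Z_i'\times Z_i'',\qquad\prod_iZ_i'\to K,\qquad\prod_iZ_i''\to M.$$
Apply the two cases already proved to the last two maps, and compose. ∎

## 5. Proofs of the corollaries

In (1) we have $\sum_j\dim Z_{ij}=\dim X_i$ and $\sum_i\dim Z_{ij}=\dim Y_j$.

**Proof of Corollary 2.** Each column of $(Z_{ij})$ has exactly one entry that is not a point. If the $X_i$ are Riemann surfaces, the same holds for each row. ∎

**Proof of Corollary 4.** Let $P_j$ be the projection of $TY$ onto $TY_j$. The formula
$$F^*Q=(dF)^{-1}(Q\circ F)\,dF$$
defines an injective unital endomorphism of the ring of meromorphic endomorphisms of $TY$.

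Apply Theorem 1 to $F^k$. Near a generic point, the $Z_{ij}$ give coordinates in which both $P_i$ and $(F^k)^*P_j$ are coordinate projections. They therefore commute. Pulling back by further iterates shows that all the idempotents $(F^k)^*P_j$, $k\ge0$, commute with one another.

Let $\mathfrak B$ be the Boolean algebra they generate. The generic ranks of orthogonal idempotents add, so $\mathfrak B$ is finite and has at most $N$ atoms. Since $F^*$ maps $\mathfrak B$ injectively into itself, it is an automorphism of $\mathfrak B$ and permutes the atoms.

Hence $(F^{N!})^*P_j=P_j$ for all $j$. Thus the $j$-th component of $F^{N!}$ depends only on the $j$-th variable. ∎

Corollary 3 needs one more lemma. Results of this kind go back to Remmert–Stein and Rischel (see [CV, §1.2]). We include a proof that allows singular factors.

**Lemma 12.** Let $\Omega$ be a bounded domain whose boundary is $C^2$ and strongly pseudoconvex near some point. Let $Z_1,Z_2$ be normal spaces of positive dimension. Then no normal space $R$ admits finite surjections $\pi:R\to\Omega$ and $\varphi=(\varphi_1,\varphi_2):R\to Z_1\times Z_2$.

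*Proof.* Let $\Sigma\subset\partial\Omega$ be a nonempty open set of strongly pseudoconvex points. For $q\in\Sigma$, truncating the real part of the Levi polynomial gives $u_q\in C(\overline\Omega)$, plurisubharmonic in $\Omega$, with $u_q(q)=0$ and $u_q<0$ elsewhere. Fix $p\in\Sigma$ and $\varepsilon>0$ with $u_p<-\varepsilon$ on $\partial\Omega\setminus\Sigma$.

Suppose that $R$ exists. Choose $r_0\in R$ such that $u_p(\pi r_0)>-\varepsilon$ and $b=\varphi_2(r_0)$ is a smooth point. The analytic set $R_b=\varphi_2^{-1}(b)$ has no isolated points, because $\varphi$ is open. It has no compact irreducible components, because $\pi$ is finite.

Let $\gamma:\mathbb D\to Z_2$ be an injective holomorphic disc centred at $b$. For $(r,\zeta)\in R_b\times\mathbb D$ and a linear form $\ell$, put
$$S(r,\zeta)=\varphi^{-1}(\varphi_1(r),\gamma(\zeta)),\qquad k(r,\zeta)=\prod_{r'\in S(r,\zeta)}\ell(\pi r'-\pi r),$$
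with points counted with multiplicity. Then $k$ is bounded and holomorphic. Since $\pi^{-1}(\pi r_0)$ is finite, we can choose $\zeta_0$, and then $\ell$, so that $k(r_0,\zeta_0)\ne0$.

We claim that $k(r_\nu,\zeta_0)\to0$ whenever $r_\nu\in R_b$ and $\pi r_\nu\to q\in\Sigma$. The functions
$$v_\nu(\zeta)=\max_{r'\in S(r_\nu,\zeta)}u_q(\pi r')$$
are subharmonic and nonpositive, and $v_\nu(0)\to0$. Hence $v_\nu\to0$ in $L^1(\mathbb D)$. Every subsequence has a further subsequence converging to $0$ almost everywhere. At such a point $\zeta$, suitable points of $\pi(S(r_\nu,\zeta))$ tend to $q$, so $k(r_\nu,\zeta)\to0$. Vitali's theorem proves the claim.

For $t>0$, consider the plurisubharmonic function
$$|k(r,\zeta_0)|\,e^{t(u_p(\pi r)+\varepsilon)}$$
on $R_b$. By the claim and the choice of $\varepsilon$, its upper limit at infinity is at most $\sup|k|$. By the maximum principle, the same bound holds at $r_0$. This is impossible for large $t$. ∎

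**Proof of Corollary 3.** Each row and each column of $(Z_{ij})$ has exactly one positive-dimensional entry. For a Riemann surface this follows by counting dimensions. For a domain it follows from Lemma 12, with $R=X_i$ for a row and $R=\prod_iZ_{ij}$ for a column. Thus $m=n$, and (1) is a product map up to a permutation. ∎

## References

[BBDJ] G. Bharali, I. Biswas, D. Divakaran, J. Janardhanan, *Proper holomorphic mappings onto symmetric products of a Riemann surface*, arXiv:1802.08231.

[Ca] H. Cartan, *Sur les fonctions de n variables complexes: les transformations du produit topologique de deux domaines bornés*, Bull. Soc. Math. France 64 (1936).

[CV] D. Chakrabarti, K. Verma, *Condition R and proper holomorphic maps between equidimensional product domains*, Adv. Math. 248 (2013); arXiv:1204.0265.

[DJ] D. Divakaran, J. Janardhanan, *Finiteness theorems for holomorphic mappings from products of hyperbolic Riemann surfaces*, arXiv:1701.05692.

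[Do] A. Douady, *Le problème des modules pour les sous-espaces analytiques compacts d'un espace analytique donné*, Ann. Inst. Fourier 16 (1966).

[GR] H. Grauert, R. Remmert, *Coherent Analytic Sheaves*, Springer, 1984.

[Ja] J. Janardhanan, *Proper holomorphic mappings between hyperbolic product manifolds*, Internat. J. Math. 25 (2014), 1450039.

[Ko] S. Kobayashi, *Hyperbolic Complex Spaces*, Springer, 1998.

[Li] V. Ya. Lin, *Liouville coverings of complex spaces, and amenable groups*, Math. USSR-Sb. 60 (1988).

[LS] T. Lyons, D. Sullivan, *Function theory, random paths and covering spaces*, J. Differential Geom. 19 (1984).

[NS] J. Noguchi, T. Sunada, *Finiteness of the family of rational and meromorphic mappings into algebraic varieties*, Amer. J. Math. 104 (1982).

[OA] OpenAI, *Canonical ampleness of compact hyperbolic Kähler manifolds*, preprint, September 2026.

[Pe] K. Peters, *Starrheitssätze für Produkte normierter Vektorräume endlicher Dimension und für Produkte hyperbolischer komplexer Räume*, Math. Ann. 208 (1974).

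[QT] X. Qin, Y. Tian, *Brody hyperbolicity, canonical ampleness, and subvarieties of general type*, arXiv:2611.41453.

[RS] R. Remmert, K. Stein, *Eigentliche holomorphe Abbildungen*, Math. Z. 73 (1960).

[Se] A. Seo, *Remark on proper holomorphic maps between reducible bounded symmetric domains*, Taiwanese J. Math. 22 (2018).

[Ur] T. Urata, *Holomorphic automorphisms and cancellation theorems*, Nagoya Math. J. 81 (1981).

[Ya] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978).
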